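# A short proof of Freibert's theorems on torsion-free H-structures on almost Abelian Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freibert determined, for large classes of linear groups $H$, which almost Abelian Lie algebras carry a torsion-free $H$-structure. We give a short, self-contained proof of his criterion and of all five theorems in his introduction. One lemma about elements of rank at most two replaces his orbit classifications, his division into types and his structure theory. We also answer his question on super-elliptic algebras: the answer is yes in dimensions at most three and no in every higher dimension.

## 1. Statement and previous work

### Notation

Let $V$ be a real vector space of dimension $n\ge2$ and $U\subset V$ a hyperplane. Choose $e\notin U$, and define $\gamma\in V^*$ by $\gamma|_U=0$ and $\gamma(e)=1$. We write $\alpha\otimes z$ for the map $x\mapsto\alpha(x)z$, and regard $\operatorname{End}U$ as a subspace of $\operatorname{Hom}(U,V)$.

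For $f\in\operatorname{End}U$, the almost Abelian Lie algebra $\mathfrak g_f$ is $V$ with brackets $[U,U]=0$ and $[e,u]=f(u)$. A Lie subgroup $H\le\mathrm{GL}(V)$ defines, by left translation, an $H$-structure $P_f$ on a Lie group with Lie algebra $\mathfrak g_f$. After choosing an adapted frame, every left-invariant $H$-structure on an almost Abelian group has this form. The structure is *torsion-free* if it has a torsion-free $H$-connection. It is *left-invariantly flat* if this connection can be chosen flat and left-invariant.

Let $\mathfrak h$ be the Lie algebra of $H$, and put
$$K=\{A|_U:A\in\mathfrak h\},\qquad \mathfrak k=K\cap\operatorname{End}U,\qquad Z=\{z\in V:\gamma\otimes z\in\mathfrak h\},\qquad W=Z\cap U.$$
Freibert calls $\mathfrak k$ the *characteristic subalgebra*. The *prolongation* $K^{(1)}$ consists of the symmetric bilinear maps $s:U\times U\to V$ with $s(u,\cdot)\in K$ for all $u$.

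Let $D$ be the space of linear maps $\nabla:V\to\mathfrak h$ with $\nabla_uu'=\nabla_{u'}u$ for $u,u'\in U$. Define
$$\tau:D\to\operatorname{Hom}(U,V),\quad(\tau\nabla)(u)=\nabla_eu-\nabla_ue,\qquad \mathcal F=\tau(D)\cap\operatorname{End}U.$$
Changing $e$ only rescales $\tau$ and $\gamma$, so we may choose $e$ freely when computing $\mathcal F$.

The algebra $\mathfrak h$ is called:

- *elliptic* if it has no element of rank one;
- *super-elliptic* if it has no element of rank one or two;
- *metric* if $\mathfrak h\subset\mathfrak{so}(g)$ for a non-degenerate symmetric form $g$ of any signature;
- *complex* if it commutes with a complex structure $J$ on $V$ and $J\mathfrak h=\mathfrak h$;
- *totally real* if it commutes with such a $J$ and $\mathfrak h\cap J\mathfrak h=0$.

### The theorem

Part 0 below is [F, Proposition 1.22]. Parts 1–5 are Theorems 1–5 of [F], with some refinements from the body of that paper.

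**Main Theorem (Freibert).**

**0.** $P_f$ is torsion-free if and only if $f\in\mathcal F$. If $f\in\mathfrak k$, then $P_f$ is left-invariantly flat. So these two properties of $P_f$ are equivalent whenever $\mathcal F=\mathfrak k$.

**1.** Every $\mathfrak g_f$ admits product structures of every signature $(p,q)$ with $p,q\ge1$ and $p+q=n$. If $n$ is even, it admits a tangent structure. All these can be chosen to preserve $U$.

**2.** If $\mathfrak h$ is complex, then $\mathcal F=\mathfrak k$.

**3.** If $\mathfrak h$ is super-elliptic and totally real, then $\mathcal F=\mathfrak k$. This applies to hypercomplex algebras, and to hyperparacomplex algebras induced by an elliptic algebra.

**4.** If $K^{(1)}=0$, then $\mathcal F=\mathfrak k+U^*\otimes W$, which equals $\mathfrak k$ if $\mathfrak h$ is elliptic. This applies to super-elliptic metric algebras.

**5.** Suppose $K^{(1)}=S^2\mathcal U\otimes e$ for some $e\notin U$ and some subspace $\mathcal U\subset U^*$.

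(a) If $\mathcal U\ne0$ and $\mathfrak h$ is not elliptic, then $\mathcal F=\mathfrak k$.

(b) If $\mathfrak h$ is elliptic, each $\alpha\in\mathcal U$ determines a unique $A_\alpha\in\mathfrak h$ with $A_\alpha|_U=\alpha\otimes e$. Let $-\nu(\alpha)$ be the $U$-component of $A_\alpha e\in U\oplus\mathbb Re$. Then $\nu$ is linear and injective, and
$$\mathcal F=\mathfrak k+\operatorname{span}\{\alpha\otimes\nu(\alpha):\alpha\in\mathcal U\}=\mathfrak k+\mathcal U\otimes\nu(\mathcal U).$$
This applies to every metric algebra for which $U$ is non-degenerate.

### Previous work and what is new

Before [F], individual geometries had been treated: complex [LR], symplectic and Kähler [LW], complex symplectic [BFLT], hyperkähler [BDF], hypercomplex [AB], and $\mathrm G_2$ and $\mathrm G_2^*$ [F2]. For recent work on the complex case, see [MM]. I know of no proof of the general theorem other than the one in [F].

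The new ingredient is Lemma 1, a single formula for $\mathcal F$ whose proof uses no structure of $\mathfrak h$, not even its bracket. It gives the following simplifications.

| Part | Proof in [F] | Proof here |
|---|---|---|
| 1 | Classify five orbits of hyperplanes and compute block forms | Choose one invariant subspace of $f$ |
| 3 | Specialise a theorem with four types of algebra | The correction term in Lemma 1 is zero |
| 4 | A projection lemma, then two cases with explicit connections | Lemma 1 and one commutator |
| 5 | A three-case structure lemma and a second lemma using iterated commutators, then a computation in each case | Lemma 1 gives (b) directly; two commutators give (a) |

Several ingredients come from [F], and all are proved again here. The arguments for Parts 0 and 2 were already short, and I keep them. The symmetry computations in Lemma 2(b),(c), the inclusion (2.4) and commutators with $\gamma\otimes z$ also occur there. Freibert diagonalises a quadratic form at the end of his proof of Theorem 5. Doing this first is what makes the structure theory unnecessary.

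Sections 2 and 3 contain the whole proof. Sections 4 and 5 give additional results. I do not rederive the supplementary matrix lists and normal forms of [F].

## 2. The key lemma

Call a tensor $\alpha\otimes\alpha\otimes z$, with $\alpha\in U^*$ and $z\in V$, a *square*. By definition of the prolongation,
$$\alpha\otimes\alpha\otimes z\in K^{(1)}\iff\alpha\otimes z\in K.\tag{2.1}$$
Call a pair $(\alpha,A)\in U^*\times\mathfrak h$ *admissible* if $A|_U=\alpha\otimes z$ for some $z\in V$, possibly zero. Such an $A$ has rank at most two. Put
$$R=\operatorname{span}\{\alpha\otimes Ae:(\alpha,A)\text{ admissible}\}\subset\operatorname{Hom}(U,V).$$
The pairs with $A|_U=0$ contribute exactly $U^*\otimes Z$.

**Lemma 1.** *We always have $K+R\subset\tau(D)$. If $K^{(1)}$ is spanned by the squares it contains, then equality holds, so*
$$\mathcal F=(K+R)\cap\operatorname{End}U.\tag{2.2}$$

*Proof.* An element of $D$ consists of an arbitrary $\nabla_e\in\mathfrak h$ and a linear map $S:U\to\mathfrak h$ with $S_uu'=S_{u'}u$. Hence $\tau(D)$ is the sum of $K$ and the space of all maps $u\mapsto S_ue$. An admissible pair gives such an $S$, namely $\alpha\otimes A$, and the resulting map is $\alpha\otimes Ae$. This proves the inclusion.

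Conversely, given $S$, write $(u,u')\mapsto S_uu'$ as a sum of squares $\alpha_i\otimes\alpha_i\otimes z_i\in K^{(1)}$. By (2.1) there are $A_i\in\mathfrak h$ with $A_i|_U=\alpha_i\otimes z_i$. The values of $S-\sum\alpha_i\otimes A_i$ vanish on $U$. So this difference is a sum $\sum\beta_j\otimes B_j$ with $B_j\in\mathfrak h$ and $B_j|_U=0$. All the pairs $(\alpha_i,A_i)$ and $(\beta_j,B_j)$ are admissible, so $u\mapsto S_ue$ lies in $R$. ∎

For any subspace $R_0\subset\operatorname{End}U$ we have
$$(K+R_0)\cap\operatorname{End}U=\mathfrak k+R_0.\tag{2.3}$$
The first assertion of Lemma 1 also gives, for every $\mathfrak h$,
$$\mathfrak k+U^*\otimes W\subset\mathcal F.\tag{2.4}$$

**Lemma 2.** *$K^{(1)}$ is spanned by squares in each of the following cases.*

*(a) All its elements take values in one line $\mathbb Rz$. Then $K^{(1)}=S^2\mathcal U\otimes z$, where $\mathcal U=\{\alpha:\alpha\otimes z\in K\}$.*

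*(b) $\mathfrak h$ is metric. Then (a) holds with $\mathbb Rz=U^\perp$.*

*(c) $\mathfrak h$ is totally real. Then $K^{(1)}\subset\alpha_0\otimes\alpha_0\otimes V$, where $\alpha_0\in U^*$ has kernel $C=U\cap JU$.*

*Proof.* Let $s\in K^{(1)}$.

(a) Diagonalise: $s=\sum\pm\alpha_i\otimes\alpha_i\otimes z$ with the $\alpha_i$ linearly independent. Inserting vectors dual to the $\alpha_i$ shows that each $\alpha_i\otimes z$ lies in $K$. Now use (2.1).

(b) The form $g(s(u_1,u_2),u_3)$ on $U$ is symmetric in its first two arguments and skew in its last two. A cyclic permutation therefore changes its sign. That permutation has order three, so the form vanishes.

(c) Since $\dim U$ is odd, $U+JU=V$ and $C$ is a hyperplane of $U$. A $J$-linear map is thus determined by its restriction to $U$, so $K\cap JK=0$. For $c\in C$ and $u\in U$,
$$s(Jc,u)=s(u,Jc)=Js(u,c)=Js(c,u).$$
Hence $s(Jc,\cdot)\in K\cap JK=0$. Since $JC=C$, the claim follows. ∎

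## 3. Proof of the Main Theorem

### Part 0

In a left-invariant adapted frame, an $H$-connection is given at each point by a linear map $\nabla:V\to\mathfrak h$. Its torsion vanishes at that point exactly when
$$\nabla_xy-\nabla_yx=[x,y]\qquad(x,y\in V).$$
A solution at one point extends by left translation. On $U\times U$ the equation says $\nabla\in D$, and on the pairs $(e,u)$ it says $\tau\nabla=f$. This proves the criterion.

If $f=A|_U$ with $A\in\mathfrak h$, then $\nabla_x=\gamma(x)A$ is a solution. Both terms of its curvature $[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ vanish. ∎

### Part 1

A product structure of signature $(p,q)$ is an endomorphism $Q$ with $Q^2=1$ and eigenspaces of dimensions $p,q$. A tangent structure is an endomorphism $Q$ with $\ker Q=\operatorname{im}Q$. In both cases $P_f$ must be torsion-free, where $H$ is the centraliser of $Q$.

Every real endomorphism in dimension at least two has an invariant plane. Passing to quotients, $f$ has invariant subspaces of every even dimension at most $n-1$. If $n$ is even, $f$ also has a real eigenvector, so every dimension at most $n-1$ occurs. If $n$ is odd, one of $p-1$ and $q-1$ is even.

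We can therefore choose an $f$-invariant $L\subset U$ of dimension $p-1$ or $q-1$ in the product case, and $n/2$ in the tangent case. Write $U=L\oplus M$, and let $a\in\operatorname{End}M$ be the map induced by $f$ on $M\cong U/L$.

- *Product case.* Let $Q=1$ on $L\oplus\mathbb Re$ and $Q=-1$ on $M$. Replace $Q$ by $-Q$ if necessary to get signature $(p,q)$. Let $A=a$ on $M$ and $A=0$ on $L\oplus\mathbb Re$.
- *Tangent case.* Let $Q$ vanish on $L$ and map $M\oplus\mathbb Re$ isomorphically onto $L$. Put $A|_M=a$, $Ae=0$, and $A(Qx)=QAx$ for $x\in M\oplus\mathbb Re$.

In both cases $Q$ preserves $U$ and commutes with $A$ and with $\gamma\otimes L$. So $A|_U\in\mathfrak k$ and $L\subset W$. Since $f-A|_U$ takes values in $L$, (2.4) gives $f\in\mathcal F$. ∎

### Part 2

Choose $e=Jw\notin U$ with $w\in U$. For $\nabla\in D$ we have $\nabla_ue=J\nabla_uw=J\nabla_wu$. Thus $\tau\nabla=(\nabla_e-J\nabla_w)|_U\in K$. ∎

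### Part 3 and the metric assertion of Part 4

Let $\mathfrak h$ be super-elliptic, and either totally real or metric. By Lemma 2, $K^{(1)}$ is spanned by squares. Every admissible pair has $A=0$, because $A$ has rank at most two. Hence $R=0$, and $K^{(1)}=0$ by (2.1). Lemma 1 gives $\mathcal F=\mathfrak k$.

A hypercomplex or hyperparacomplex algebra commutes with $J$ and with some $I$ satisfying $IJ=-JI$, where $I^2=-1$ or $I^2=1$ respectively. If $A,JA\in\mathfrak h$, then $JA$ both commutes and anticommutes with $I$, so $A=0$. Thus $\mathfrak h$ is totally real.

In the hypercomplex case all ranks are divisible by four. In the hyperparacomplex case, $J$ identifies the two eigenspaces of $I$, and $\mathfrak h$ consists of the maps $\operatorname{diag}(a,a)$ with $a$ in the inducing algebra. If that algebra is elliptic, all nonzero ranks are at least four. ∎

### Part 4

For any $\mathfrak h$, any $z\in Z$ and any $A\in\mathfrak h$,
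$$(\gamma\circ A|_U)\otimes z=[\gamma\otimes z,A]\big|_U\in K.\tag{3.1}$$
Suppose $K^{(1)}=0$. By (2.1), $K$ has no element of rank one, so $R=U^*\otimes Z$. If $Z=0$, in particular if $\mathfrak h$ is elliptic, Lemma 1 gives $\mathcal F=\mathfrak k$.

If $Z\neq0$, then (3.1) forces $\gamma\circ A|_U=0$ for all $A\in\mathfrak h$. So $K=\mathfrak k$, and
$$\mathcal F=(\mathfrak k+U^*\otimes Z)\cap\operatorname{End}U=\mathfrak k+U^*\otimes W.\qquad∎$$

### Part 5

By (2.1), the elements of $K$ of rank at most one are exactly those of $\mathcal U\otimes e$. Lemma 1 applies, with
$$R=U^*\otimes Z+\operatorname{span}\{\alpha\otimes Ae:\ \alpha\in\mathcal U,\ A\in\mathfrak h,\ A|_U=\alpha\otimes e\}.\tag{3.2}$$

**(b)** Here $Z=0$, so $A_\alpha$ is unique and linear in $\alpha$. Modulo $\mathcal U\otimes e\subset K$ we have $\alpha\otimes A_\alpha e\equiv-\alpha\otimes\nu(\alpha)$. The first formula follows from (2.2) and (2.3).

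For the second formula, note that modulo $\mathcal U\otimes e$,
$$[A_\alpha,A_\beta]\big|_U\equiv\alpha\otimes\nu(\beta)-\beta\otimes\nu(\alpha).$$
So these skew combinations lie in $\mathfrak k$. The symmetric combinations lie in $\mathcal F$ by polarisation.

If $\nu(\alpha)=0$, then $A_\alpha$ has image in $\mathbb Re$, so $\alpha=0$ by ellipticity. Finally, metric algebras are elliptic because skew maps have even rank. If $U$ is non-degenerate, Lemma 2(b) gives the hypothesis of Part 5 with $e\in U^\perp$.

**(a)** Apply (3.1) to an $A$ with $A|_U=\alpha\otimes e\ne0$. This gives $\alpha\otimes Z\subset K$, so $Z\subset\mathbb Re$. A rank-one element of $\mathfrak h$ either lies in $\gamma\otimes Z$ or restricts to a rank-one element of $K$. In both cases its image is $\mathbb Re$. Fix such an element $B=\beta\otimes e$, with $0\ne\beta\in V^*$.

Let $A\in\mathfrak h$ satisfy $A|_U=\alpha\otimes e$, and put $y=Ae$. Extending $\alpha$ by $\alpha(e)=0$, we have $A=\alpha\otimes e+\gamma\otimes y$. So $\mathfrak h$ contains
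$$G=\beta(e)A-[B,A]=(\beta+\beta(e)\gamma)\otimes y-\beta(y)\,\gamma\otimes e.$$
If $\beta|_U\ne0$, then $G|_U=\beta|_U\otimes y\in K$. If $\beta|_U=0$, rescale so that $\beta=\gamma$; then $2y-\gamma(y)e\in Z$. Either way $y\in\mathbb Re$, so $\alpha\otimes Ae\in K$. By (3.2),
$$K+R=K+U^*\otimes Z.$$
If $Z=0$, we are done. If $Z=\mathbb Re$, any $f\in\mathcal F$ has the form $A|_U+\eta\otimes e$ with $A\in\mathfrak h$ and $\eta\in U^*$. Since $\gamma\circ f=0$, we have $\eta=-\gamma\circ A|_U$. Then $\eta\otimes e\in K$ by (3.1), so $f\in\mathfrak k$. ∎

This completes the proof of the Main Theorem.

## 4. All totally real and all metric algebras

Theorem 2.21 of [F] treats totally real algebras in four types, with an extra hypothesis in type II. Lemma 1 removes that hypothesis.

Keep $C$ and $\alpha_0$ from Lemma 2(c). Choose $w\in U$ with $\alpha_0(w)=1$, take $e=Jw$, and put
$$Y=\{Aw:A\in\mathfrak h,\ AC=0\},\qquad\widehat Y=Y+JY.$$

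**Proposition 3.** *Let $\mathfrak h$ be totally real. If $\widehat Y\subset U$, then $\mathcal F=\mathfrak k+\alpha_0\otimes JY$. Otherwise let $\pi:V\to U$ be the projection along any $z\in\widehat Y\setminus U$. Then*
$$\mathcal F=\{\pi A|_U:A\in\mathfrak h,\ AC\subset C\}+\alpha_0\otimes(\widehat Y\cap U).$$

*Proof.* A nonzero $A\in\mathfrak h$ has $A|_U\ne0$. By (2.1) and Lemma 2(c), a pair $(\alpha,A)$ with $A\neq0$ is admissible exactly when $\alpha$ is a nonzero multiple of $\alpha_0$ and $AC=0$. Hence $R=\alpha_0\otimes JY$, and the first case follows from (2.3).

In the second case, $K+R=K+\alpha_0\otimes\widehat Y$, because $\alpha_0\otimes Y\subset K$. Suppose $f=A|_U+\alpha_0\otimes y$, with $A\in\mathfrak h$ and $y\in\widehat Y$, takes values in $U$. Then the $J$-invariant space $AC$ lies in $U$, hence in $C$. So $f=\pi f$ has the stated form. Conversely, if $AC\subset C$, then $\pi A|_U-A|_U$ is a multiple of $\alpha_0\otimes z$, so $\pi A|_U\in K+R$. ∎

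For a metric algebra, define $z$ by $g(z,\cdot)=\gamma$. Write $x^\flat=g(x,\cdot)$ and $x\wedge z=x^\flat\otimes z-\gamma\otimes x$. One formula covers both degenerate and non-degenerate $U$.

**Proposition 4.** *For every metric $\mathfrak h$,*
$$\mathcal F=\bigl(K+\operatorname{span}\{x^\flat|_U\otimes x:\ x\in V,\ x\wedge z\in\mathfrak h\}\bigr)\cap\operatorname{End}U.$$

*Proof.* A skew map vanishing on $U$ is zero. So by (2.1) and Lemma 2(b), an admissible pair with $A\ne0$ satisfies $A|_U=\alpha\otimes z$ after rescaling $\alpha$. Choose $x$ with $x^\flat|_U=\alpha$. Then $A=x\wedge z$, since both are skew and they agree on $U$.

Conversely, each $x\wedge z\in\mathfrak h$ gives such a pair. Finally, $Ae=g(x,e)z-x$, so $\alpha\otimes Ae\equiv-\alpha\otimes x$ modulo $K$. Apply Lemma 1. ∎

## 5. Freibert's question

The introduction of [F] asks whether every super-elliptic $\mathfrak h$ satisfies $\mathcal F=\mathfrak k$.

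**Theorem 5.** *This holds for $n\le3$ and fails for every $n\ge4$. For $n=4$ there is a super-elliptic $\mathfrak h$ with a torsion-free $P_f$ that is not even locally flat.*

*Proof.* For $n=2$ we have $\mathfrak h=0$. For $n=3$, every nonzero element of $\mathfrak h$ is invertible. A real cubic $\det(A+tB)$ has a real root, so $\mathfrak h$ is zero or of the form $\mathbb RA$. In the latter case, a map $S$ as in the proof of Lemma 1 equals $\alpha\otimes A$ with $\alpha(u)u'=\alpha(u')u$ on the plane $U$. This forces $\alpha=0$, so $\tau(D)=K$.

For $n=4$, let $V$ be the polynomials of degree at most three, with basis $e_i=t^i$. Let $\mathfrak h\cong\mathfrak{gl}(2,\mathbb R)$ be spanned by the identity and
$$X_-=\partial_t,\qquad X_0=t\partial_t,\qquad X_+=3t-t^2\partial_t.$$
A nonzero operator $a(t)\partial_t+b(t)$ has a polynomial kernel of dimension at most one. So $\mathfrak h$ is super-elliptic.

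Take $U=\operatorname{span}(e_0,e_1,e_2)$, $e=e_3$, and
$$\nabla_{e_0}=0,\qquad\nabla_{e_1}=X_-,\qquad\nabla_{e_2}=2X_0,\qquad\nabla_{e_3}=6X_+.$$
Then $\nabla\in D$, because $X_-e_0=X_0e_0=0$ and $X_-e_2=2e_1=2X_0e_1$. The map $f=\tau\nabla$ is
$$f(e_0)=18e_1,\qquad f(e_1)=12e_2-3e_2=9e_2,\qquad f(e_2)=6e_3-6e_3=0.$$
Thus $f\in\mathcal F$. An element of $\mathfrak h$ preserving $U$ has no $X_+$ component, so it preserves $\mathbb Re_0$. Hence $f\notin\mathfrak k$. For $n>4$, add to $U$ a summand on which $\mathfrak h$, $\nabla$ and $f$ vanish.

Return to $n=4$. The curvature of $\nabla$ on $(e_3,e_0)$ is $-18X_-\ne0$. So it suffices to show that torsion-free $H$-connections are unique. At each point, the difference of two is a linear map $S:V\to\mathfrak h$ with $S_xy=S_yx$.

Taking homogeneous components, we may assume that $S_{e_i}$ shifts degrees by $i+d$ for a fixed $d$. Only the shifts $-1,0,1$ occur in $\mathfrak h$, so $S_{e_j}=0$ for $j=0$ or $j=3$. By symmetry, every $S_x$ kills $e_j$. Since $X_+e_0\ne0$ and $X_-e_3\ne0$, only two shifts remain available. Hence at least two of the four $S_{e_i}$ vanish. Every $S_x$ then kills two basis vectors, so $S=0$ by super-ellipticity. ∎

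In this example $R=0$, so the hypothesis for equality in Lemma 1 cannot be dropped.

Non-flat torsion-free connections for this representation of $\mathrm{GL}(2,\mathbb R)$ were discovered by Bryant [B], and homogeneous ones were studied by Schwachhöfer [S]. I claim no novelty for the connection itself, only for its use in answering the question.
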